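\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{milnoragain}{Theorem \ref{thm:milnor}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}

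\title[Hard Lefschetz for coinvariant colon ideals]{Hard Lefschetz for colon ideals \\ of the coinvariant ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Rhoades and Wilson attached a Poincar\'e duality algebra to each subset $J \subset [n]$ in their work on superspace coinvariants, and conjectured that it satisfies hard Lefschetz. We prove this for all $n$ when $J$ becomes an interval after deleting its least and greatest elements. This includes every interval and every set with at most three elements. The general case remains open. The main step uses nonsymmetric Jack polynomials to conjugate multiplication by $x_1+\cdots+x_m$ to a differential operator. It also shows that the Milnor algebra of every complete homogeneous symmetric polynomial has the strong Lefschetz property.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

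\section{Introduction}

\subsection{Overview of results}

We prove the hard Lefschetz property for a family of quotients of the coinvariant algebra of the symmetric group. These quotients control the Hilbert series of the superspace coinvariant ring. Rhoades--Wilson \cite{RW} conjectured that all of them satisfy hard Lefschetz, and the conjecture has been tested for $n \leq 7$.

Our main results are Theorem~\ref{thm:main}, which proves the conjecture for a class of index sets containing all intervals, and Theorem~\ref{thm:milnor}, which treats Milnor algebras of one-row Jack polynomials. We do not prove the conjecture for every index set. Section~\ref{sec:further} explains where the argument stops.

\subsection{Coinvariants and hard Lefschetz}

Let $S \coloneqq \bC[x_1,\ldots,x_n]$, and let $I_n \subset S$ be the ideal generated by the homogeneous symmetric polynomials of positive degree. The \textit{coinvariant algebra} $S/I_n$ is the cohomology ring of the complete flag variety, so it satisfies Poincar\'e duality and the hard Lefschetz theorem.

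In general, a graded Poincar\'e duality algebra $A = A_0 \oplus \cdots \oplus A_D$ satisfies \textit{hard Lefschetz} if there is some $\ell \in A_1$ for which
  \[ \ell^{D-2i} \colon A_i \to A_{D-i} \]
is bijective for all $i \leq D/2$. Such an $\ell$ is a \textit{Lefschetz element}. The condition is also called the \textit{strong Lefschetz property}; see \cite{book}. By convention the zero ring satisfies it.

\subsection{Superspace coinvariants and colon ideals}

The \textit{superspace coinvariant ring} is the quotient of the ring of polynomial differential forms on $\bC^n$ by the $\fS_n$-invariant forms with no constant term. Rhoades--Wilson \cite{RW} found its Hilbert series by studying the algebras
  \[ \cA_J \coloneqq S/(I_n : f_J), \qquad f_J \coloneqq \prod_{j \in J} \Bigl( x_j \prod_{i>j} (x_j - x_i) \Bigr), \]
for $J \subset [n]$. If $1 \in J$ then $\cA_J = 0$. Otherwise they showed that $\cA_J$ is a complete intersection with Hilbert series
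  \[ \prod_{i=1}^n (1 + q + \cdots + q^{\st_i - 1}), \qquad \st_i \coloneqq \#([i] \setminus J). \]
Angarone--Commins--Karn--Murai--Rhoades \cite{ACKMR} later identified $\cA_J$ with a Solomon--Terao algebra in the sense of Abe--Maeno--Murai--Numata \cite{AMMN}, and gave it a monomial basis.

\begin{conjecture}[{\cite[Conj.~6.1]{RW}}]\label{conj:RW}
  For every $J \subset [n]$, the algebra $\cA_J$ satisfies hard Lefschetz.
\end{conjecture}

The closest general result we know is due to Abe--Horiguchi--Masuda--Murai--Sato \cite{AHMMS}. They proved hard Lefschetz for $S/(I_n : f)$ when $f$ is the product of the positive roots outside a lower order ideal of the root poset. Those algebras are the cohomology rings of regular nilpotent Hessenberg varieties. The polynomials $f_J$ are not of that form, and we know of no variety that would play the same role for $\cA_J$ in general.

\subsection{The main theorem}

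An \textit{interval} is a possibly empty set of consecutive integers.

\begin{theorem}\label{thm:main}
  Suppose $J \subset [n]$ is nonempty and $J \setminus \{\min J, \max J\}$ is an interval. Then $\cA_J$ satisfies hard Lefschetz.
\end{theorem}

In particular, Conjecture~\ref{conj:RW} holds for every $n$ when $J$ is an interval and when $|J| \leq 3$.

\begin{example}\label{ex:running}
  Let $n=8$ and $J = \{2,4,5,7\}$. The numbers $\st_i$ are $1,1,2,2,2,3,3,4$, so $\cA_J$ has dimension $288$ and top degree $10$. Since $\{4,5\}$ is an interval, Theorem~\ref{thm:main} applies.
\end{example}

\subsection{Milnor algebras}

The heart of Theorem~\ref{thm:main} is a statement about hypersurface singularities. Fix a real number $\kappa > 0$ and define $h_d^{(\kappa)} \in \bC[x_1,\ldots,x_m]$ by
  \[ \sum_{d \geq 0} h_d^{(\kappa)} t^d = \prod_{i=1}^m (1 - t x_i)^{-\kappa}. \]
Up to a scalar, $h_d^{(\kappa)}$ is the Jack polynomial of shape $(d)$ with parameter $1/\kappa$ \cite[VI.10]{Mac}. At $\kappa = 1$ it is the \textit{complete homogeneous symmetric polynomial}. Its \textit{Milnor algebra} is
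  \[ \cM \coloneqq \bC[x_1,\ldots,x_m] \big/ \bigl\langle \partial_1 h_d^{(\kappa)}, \ldots, \partial_m h_d^{(\kappa)} \bigr\rangle. \]
Write $e_1 \coloneqq x_1 + \cdots + x_m$ and $x_T \coloneqq \prod_{i \in T} x_i$.

\begin{theorem}\label{thm:milnor}
  Let $m \geq 1$, $d \geq 2$, and $\kappa > 0$. Then $\cM$ is finite-dimensional, and $e_1$ is a Lefschetz element of $\cM/\Ann(x_T)$ for every $T \subset [m]$. In particular, $e_1$ is a Lefschetz element of $\cM$.
\end{theorem}

As $\kappa \to 0$, the polynomial $h_d^{(\kappa)}/\kappa$ tends to a multiple of $x_1^d + \cdots + x_m^d$. Its Milnor algebra is a monomial complete intersection, for which hard Lefschetz is a theorem of Stanley \cite{Stanley}. Semicontinuity then gives the result for generic $\kappa$, but it says nothing about the value $\kappa = 1$ that we need.

\subsection{Methods}

We realize $\cM$ on the space of polynomials of degree at most $s = d-2$ in each variable. The operator $\sum_i (x_i^2 \partial_i - s x_i)$ preserves this space and visibly has the Lefschetz property. We conjugate it to multiplication by $e_1$ using an operator that is diagonal on nonsymmetric Jack polynomials. For symmetric polynomials and $\kappa = 1$, this recovers the $\mathfrak{sl}_2$-action on partitions in a rectangle used by Proctor \cite{Proctor}. The eigenvalues of the conjugating operator are the generalized Pochhammer symbols of \cite{FK,Kaneko}. The commutator computation in Lemma~\ref{lem:content} is familiar from the theory of symmetric Jack polynomials; see for example \cite{Kaneko}.

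We pass from $\cM$ to $\cA_J$ by a splitting principle, Proposition~\ref{prop:split}. Its first part is a case of the theorem of Harima--Watanabe \cite{HW} on free extensions. Its second part is an algebraic analogue of the modular law for chromatic symmetric functions \cite{GP,AN}.

\subsection{Paper organization}

Section~\ref{sec:lef} recalls the linear algebra of Lefschetz operators. Section~\ref{sec:jack} proves the conjugation formula, and Section~\ref{sec:milnor} deduces Theorem~\ref{thm:milnor}. Section~\ref{sec:pairs} transfers these results to quotients of the coinvariant algebra. Section~\ref{sec:split} proves the splitting principle. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:further} discusses what remains.

\section{Lefschetz operators}\label{sec:lef}

\begin{definition}
  Let $M$ be a finite-dimensional graded vector space and let $c \in \frac12\mathbb{Z}$. An operator $e$ of degree $1$ on $M$ is \textit{Lefschetz with center $c$} if $e^{2c-2i} \colon M_i \to M_{2c-i}$ is bijective for all integers $i \leq c$.
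\end{definition}

Equivalently, $e$ is the raising operator of an $\mathfrak{sl}_2$-action for which $M_i$ has weight $2i-2c$. We use the following standard consequences freely; see \cite{book}.
\begin{enumerate}[(L1)]
  \item The Lefschetz operators with center $c$ form a Zariski open set, which is stable under conjugation by graded automorphisms.
  \item A single graded Jordan block is Lefschetz. If $e$ and $e'$ are Lefschetz with centers $c$ and $c'$, then $e \otimes 1 + 1 \otimes e'$ is Lefschetz with center $c+c'$. Likewise, the derivation induced by $e$ on $\bigwedge^k M$ is Lefschetz with center $kc$.
  \item If a finite group acts on $M$, preserving degrees and commuting with a Lefschetz operator $e$, then $e$ is Lefschetz on the invariants, with the same center.
\end{enumerate}

\begin{notation}
  For a linear functional $\varphi$ on a commutative algebra $R$, set
    \[ R_\varphi \coloneqq R/\{g \in R : \varphi(gR) = 0\}. \]
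  For disjoint sets of indices $U$ and $U'$, set
  \begin{gather*}
    \Delta(U) \coloneqq \prod_{\substack{i,j \in U \\ i<j}} (x_i - x_j), \qquad G_U(y) \coloneqq \prod_{i \in U} (y - x_i), \\
    \Res(U,U') \coloneqq \prod_{i \in U,\ j \in U'} (x_i - x_j).
  \end{gather*}
\end{notation}

\section{Jack polynomials and a conjugation formula}\label{sec:jack}

Fix $\kappa > 0$ and $m \geq 1$, and let $P \coloneqq \bC[x_1,\ldots,x_m]$. Give $P$ the positive definite Hermitian form
  \[ \langle f,g \rangle \coloneqq \int_{|x_1| = \cdots = |x_m| = 1} f\, \overline{g}\, |\Delta([m])|^{2\kappa}, \]
where the integral is against Haar probability measure. Polynomials of different degrees are orthogonal.

\subsection{Nonsymmetric Jack polynomials}

For $\eta \in \mathbb{Z}_{\geq 0}^m$, let $E_\eta$ be the \textit{nonsymmetric Jack polynomial} with parameter $1/\kappa$, and let $\eta^+$ be the partition obtained by sorting $\eta$. For a partition $\lambda$ with at most $m$ parts, let $V_\lambda$ be the span of the $E_\eta$ with $\eta^+ = \lambda$. We use the following facts from \cite{Opdam,KS}; see \cite{BF} for (J4).
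\begin{enumerate}[(J1)]
  \item The $E_\eta$ form an orthogonal basis of $P$. Each $E_\eta$ is homogeneous of degree $|\eta|$, and its monomials $x^\nu$ satisfy $\nu^+ \leq \eta^+$ in dominance order.
  \item Each $V_\lambda$ is stable under $\fS_m$ and contains the symmetric Jack polynomial of shape $\lambda$. It is also stable under the Cherednik operators. Suitably normalized, the $i$th of these acts on symmetric polynomials as $x_i \partial_i$ plus a constant.
  \item The operator $\Phi f \coloneqq x_m f(x_m, x_1, \ldots, x_{m-1})$ sends $E_\eta$ to $E_{(\eta_2, \ldots, \eta_m, \eta_1+1)}$.
  \item Let $s_{ij}$ exchange $x_i$ and $x_j$. The operator
  \begin{align*}
    H \coloneqq{}& \sum_i (x_i \partial_i)^2 + \kappa(m-1) \sum_i x_i \partial_i \\
      &+ 2\kappa \sum_{i<j} \frac{x_i x_j}{x_i - x_j} \Bigl( \partial_i - \partial_j - \frac{1 - s_{ij}}{x_i - x_j} \Bigr)
  \end{align*}
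  acts on $V_\lambda$ by the scalar $\sum_i \bigl( \lambda_i^2 + \kappa(m+1-2i)\lambda_i \bigr)$.
\end{enumerate}

Write $\nu \gtrdot \lambda$ if the partition $\nu$ is obtained from $\lambda$ by adding one box. The \textit{content} of the box in row $i$ and column $j$ is
  \[ c(i,j) \coloneqq (j-1) - \kappa(i-1). \]

\begin{lemma}\label{lem:pieri}
  \
  \begin{enumerate}[(i)]
    \item For each $i$, we have $x_i V_\lambda \subset \bigoplus_{\nu \gtrdot \lambda} V_\nu$.
    \item For each $T \subset [m]$, we have $x_T P = \bigoplus_\lambda (x_T P \cap V_\lambda)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The operator $\Phi$ is a permutation of the variables followed by multiplication by $x_m$. By (J2) we have $x_m V_\lambda = \Phi V_\lambda$, so (J3) gives (i) for $i=m$. The other cases follow by symmetry.

  For (ii), we may assume by symmetry that $T$ consists of the last $r$ elements of $[m]$. Then $x_T P = \Phi^r P$, which is spanned by nonsymmetric Jack polynomials by (J3).
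\end{proof}

Let $L \coloneqq \sum_i x_i^2 \partial_i$. The next lemma says that $L$ and $e_1$ have the same components, up to contents.

\begin{lemma}\label{lem:content}
  Let $f \in V_\lambda$, and write $e_1 f = \sum_{\nu \gtrdot \lambda} f_\nu$ with $f_\nu \in V_\nu$. Then
    \[ Lf = \sum_{\nu \gtrdot \lambda} c(\nu/\lambda) f_\nu. \]
\end{lemma}

\begin{proof}
  Multiplication by $e_1$ commutes with $s_{ij}$ and with $\partial_i - \partial_j$, so it commutes with the last sum in $H$. The first two sums give
    \[ H e_1 - e_1 H = 2L + (1 + \kappa(m-1)) e_1. \]
  Apply this to $f$ and take the component in $V_\nu$, where $\nu/\lambda$ lies in row $i$. By (J4), the left-hand side contributes $(2\lambda_i + 1 + \kappa(m+1-2i)) f_\nu$. Hence the component of $Lf$ is $(\lambda_i - \kappa(i-1)) f_\nu = c(\nu/\lambda) f_\nu$. The same identity shows that $Lf$ has no other components.
\end{proof}

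\subsection{Truncation}

Fix an integer $s \geq 0$. Let $P_{\leq s} \subset P$ be the span of the monomials with all exponents at most $s$. By (J1) and a dimension count,
  \[ P_{\leq s} = \bigoplus_{\lambda_1 \leq s} V_\lambda, \qquad K \coloneqq P_{\leq s}^\perp = \bigoplus_{\lambda_1 > s} V_\lambda. \]
By Lemma~\ref{lem:pieri}(i), $K$ is an ideal. Let $\pr \colon P \to P_{\leq s}$ be the projection with kernel $K$. Define a linear functional, supported in degree $ms$, by
\begin{equation}\label{eq:tau}
  \tau(g) \coloneqq \langle g, (x_1 \cdots x_m)^s \rangle.
\end{equation}

\begin{lemma}\label{lem:tau}
  We have $P_\tau = P/K$.
\end{lemma}

\begin{proof}
  Since $(x_1 \cdots x_m)^s \in P_{\leq s}$, the functional $\tau$ vanishes on the ideal $K$. Now let $0 \neq f \in P_{\leq s}$. On the torus, $(x_1 \cdots x_m)^s \overline{f}$ agrees with a polynomial $g$, and $\tau(fg) = \langle f,f \rangle > 0$.
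\end{proof}

The operator $E \coloneqq L - s e_1$ preserves $P_{\leq s}$, since $x^2 \partial_x - sx$ sends $x^j$ to $(j-s)x^{j+1}$. Define an operator $\Theta$ on $P_{\leq s}$ by letting it act on $V_\lambda$ as the scalar
  \[ \theta_\lambda \coloneqq \prod_{(i,j) \in \lambda} (c(i,j) - s). \]
Every box here has $j \leq s$, so every factor is at most $-1$. Thus $\Theta$ is invertible.

\begin{proposition}\label{prop:conj}
  For all $f \in P_{\leq s}$, we have $E \Theta f = \Theta \pr(e_1 f)$.
\end{proposition}

\begin{proof}
  Take $f \in V_\lambda$ with $\lambda_1 \leq s$. By Lemma~\ref{lem:content},
    \[ E \Theta f = \sum_{\nu \gtrdot \lambda} \theta_\lambda \, (c(\nu/\lambda) - s) f_\nu. \]
  If $\nu_1 = s+1$, then the new box has content $s$ and the term vanishes. Otherwise the term is $\theta_\nu f_\nu$.
\end{proof}

\begin{example}
  Let $m=2$ and $s = \kappa = 1$. Then $\tau(x_1x_2) = 2$ and $\tau(x_1^2) = -1$, so $\pr(e_1 x_1) = \frac12 x_1 x_2$. We have $\theta_{(1)} = -1$, $\theta_{(1,1)} = 2$, and $E x_1 = -x_1x_2$. At $f = x_1$, both sides of Proposition~\ref{prop:conj} equal $x_1 x_2$.
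\end{example}

\begin{proposition}\label{prop:box}
  For $T \subset [m]$, let $\tau_T(g) \coloneqq \tau(x_T g)$. Multiplication by $e_1$ on $P_{\tau_T}$ is Lefschetz with center $(ms - |T|)/2$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:tau}, multiplication by $x_T$ identifies $P_{\tau_T}$ with the ideal $x_T(P/K)$, raising degrees by $|T|$. By Lemma~\ref{lem:pieri}(ii), the map $\pr$ identifies this ideal with
    \[ Q \coloneqq x_T P \cap P_{\leq s}, \]
  and $\Theta$ preserves $Q$. By Proposition~\ref{prop:conj}, multiplication by $e_1$ on the ideal is conjugate to the restriction of $E$ to $Q$.

  The space $Q$ is a tensor product of $m$ factors. The $i$th factor has basis $x_i, \ldots, x_i^s$ if $i \in T$, and $1, x_i, \ldots, x_i^s$ otherwise. The operator $x_i^2 \partial_i - s x_i$ is a single Jordan block on this factor. By (L2), $E$ is Lefschetz on $Q$ with center $(ms + |T|)/2$.
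\end{proof}

\section{Milnor algebra proof}\label{sec:milnor}

It remains to identify $K$ with the Jacobian ideal of a one-row Jack polynomial.

\begin{milnoragain}
  Let $m \geq 1$, $d \geq 2$, and $\kappa > 0$. Then $\cM$ is finite-dimensional, and $e_1$ is a Lefschetz element of $\cM/\Ann(x_T)$ for every $T \subset [m]$. In particular, $e_1$ is a Lefschetz element of $\cM$.
\end{milnoragain}

\begin{proof}
  Put $s = d-2$ and abbreviate $h_j^{(\kappa)}$ as $h_j$. We show that $\cM = P/K$. The theorem then follows from Lemma~\ref{lem:tau} and Proposition~\ref{prop:box}.

  By (J2), both $h_d$ and $x_i \partial_i h_d$ lie in $V_{(s+2)}$, which is orthogonal to $P_{\leq s+1}$. Since $|x_i| = 1$ on the torus, for $f \in P_{\leq s}$ we get
    \[ \langle \partial_i h_d, f \rangle = \langle x_i \partial_i h_d, x_i f \rangle = 0. \]
  Hence $\partial_i h_d \in K$, and $\cM$ surjects onto $P/K$.

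  Next we show that the $\partial_i h_d$ have no common zero other than the origin. Differentiating the generating function gives
    \[ \partial_i h_d = \kappa \sum_{j=0}^{d-1} h_j x_i^{d-1-j}. \]
  At a common zero $x$, let $y_1, \ldots, y_{d-1}$ be the roots of $\sum_{j=0}^{d-1} h_j(x) y^{d-1-j}$. Each $x_i$ is one of these roots, and
    \[ \prod_{k=1}^{d-1} (1 - t y_k) \equiv \prod_{i=1}^m (1 - t x_i)^{-\kappa} \pmod{t^d}. \]
  Taking logarithms gives $\sum_k y_k^j + \kappa \sum_i x_i^j = 0$ for $1 \leq j \leq d-1$. Collect equal values in these sums. At most $d-1$ distinct nonzero values occur, and each has a positive coefficient. This contradicts the invertibility of a Vandermonde matrix unless no nonzero value occurs. Thus $x=0$.

  Consequently $\cM$ is a complete intersection of dimension $(d-1)^m = \dim P_{\leq s}$, and the surjection is an isomorphism.
\end{proof}

\section{Lefschetz pairs}\label{sec:pairs}

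We return to the coinvariant algebra. For $g \in S$, let
  \[ \int g \coloneqq \text{the coefficient of $(x_1 \cdots x_n)^{n-1}$ in $g\,\Delta([n])$}. \]
This functional is supported in degree $\binom n2$, is nonzero on $\Delta([n])$, and satisfies $\int \sigma g = \sgn(\sigma) \int g$ for $\sigma \in \fS_n$. The alternating polynomials of degree $\binom n2$ are the multiples of $\Delta([n])$, whose class spans the socle of $S/I_n$. Therefore
\begin{equation}\label{eq:socle}
  I_n = \Bigl\{ g \in S : \int gh = 0 \text{ for all } h \in S \Bigr\}.
\end{equation}

\begin{definition}
  Let $\pi$ be a set partition of $[n]$. Let $S^\pi$ be the ring of polynomials that are symmetric in each block of $\pi$, and let $\Delta_\pi \coloneqq \prod_{U \in \pi} \Delta(U)$. For a nonzero homogeneous $f \in S^\pi$, define
    \[ A_\pi(f) \coloneqq (S^\pi)_\varphi, \qquad \text{where } \varphi(g) \coloneqq \int f \Delta_\pi\, g. \]
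  The functional $\varphi$ is supported in degree
    \[ D_\pi(f) \coloneqq \binom n2 - \deg f - \deg \Delta_\pi. \]
  We call $(f,\pi)$ a \textit{Lefschetz pair} if some linear form in $S^\pi$ acts on $A_\pi(f)$ as a Lefschetz operator with center $D_\pi(f)/2$.
\end{definition}

If $\pi$ is the partition into singletons, then $A_\pi(f) = S/(I_n : f)$ by \eqref{eq:socle}. If $f \in I_n$, then $A_\pi(f) = 0$ and $(f,\pi)$ is a Lefschetz pair. The case $\kappa = 1$ of Section~\ref{sec:jack} supplies a less trivial family.

\begin{proposition}\label{prop:base}
  Let $\pi = \{Y, B_1, \ldots, B_r\}$ with $r \geq 1$, and let $T$ be a union of some of the blocks $B_1, \ldots, B_r$. Set
    \[ f = x_T \prod_{i<j} \Res(B_i, B_j). \]
  Then $(f,\pi)$ is a Lefschetz pair.
\end{proposition}

\begin{proof}
  Let $B = B_1 \cup \cdots \cup B_r$, $m = |B|$, and $k = |Y| = n-m$. Let $P$ be the polynomial ring in the variables indexed by $B$, and let $\Gamma = \fS_{B_1} \times \cdots \times \fS_{B_r}$. Modulo $I_n$ we have
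    \[ \prod_{i \in Y} (1 - t x_i) \equiv \prod_{i \in B} (1 - t x_i)^{-1}. \]
  Thus every element of $S^\pi$ is congruent to an element of $P^\Gamma$, and $A_\pi(f) = (P^\Gamma)_\varphi$.

  We have $f \Delta_\pi = \pm x_T \Delta(Y) \Delta(B)$. For $g \in P$, it follows that $\int f \Delta_\pi\, g$ is, up to a fixed sign, the coefficient of $(x_1 \cdots x_n)^{n-1}$ in
    \[ g\, x_T\, \Delta(B)^2 \Delta(Y)^2 \Res(Y,B). \]
  The required degree in the variables indexed by $Y$ is $k(n-1) = k(k-1) + km$. Hence only the term $x_Y^m$ of $\Res(Y,B)$ contributes. The coefficient of $x_Y^{k-1}$ in $\Delta(Y)^2$ is $\pm k!$. On the torus we have $\Delta(B)^2 = \pm x_B^{m-1} |\Delta(B)|^2$. Therefore
    \[ \int f \Delta_\pi\, g = \pm k!\, \tau_T(g), \]
  where $\tau$ is defined by \eqref{eq:tau} with $\kappa = 1$ and $s = n-m = k$.

  The functional $\tau_T$ is $\Gamma$-invariant, so averaging over $\Gamma$ gives $A_\pi(f) = (P_{\tau_T})^\Gamma$. Finally, $D_\pi(f) = mk - |T|$. By Proposition~\ref{prop:box} and (L3), $\sum_{i \in B} x_i$ is the required linear form.
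\end{proof}

\section{Splitting a block}\label{sec:split}

We now show how to produce new Lefschetz pairs from old ones.

\begin{proposition}\label{prop:split}
  Let $U$ be a block of $\pi$, write $U = U_0 \sqcup U_1$, and let $\pi'$ be obtained from $\pi$ by splitting $U$ accordingly, omitting empty blocks. Suppose $(f,\pi)$ is a Lefschetz pair.
  \begin{enumerate}[(a)]
    \item The pair $(f,\pi')$ is Lefschetz.
    \item Let $z$ be $0$ or a variable $x_j$, where $\{j\} \neq U$ is a block of $\pi$. If $(f G_U(z), \pi)$ is also a Lefschetz pair, then so is $(f G_{U_1}(z), \pi')$.
  \end{enumerate}
\end{proposition}

The proposition is immediate if $U_0$ or $U_1$ is empty, so assume that neither is. We prove the two parts together using the following notation.

\begin{notation}
  In case (a), set $\delta = 0$ and $z=0$. In case (b), set $\delta = 1$. Put
    \[ u = |U|, \quad k = |U_1|, \quad v = u - \delta, \quad G = G_U, \quad f' = f G_{U_1}(z)^\delta, \quad R = S^\pi. \]
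  Let $V \coloneqq R[y]/\langle G(y) \rangle$ and $w \coloneqq y - z$. Define a symmetric $R$-bilinear form on $V$ by
    \[ \beta(p,p') \coloneqq \sum_{i \in U} \frac{(x_i - z)^\delta\, p(x_i)\, p'(x_i)}{G'(x_i)}. \]
  By Lagrange interpolation, $\beta(p,p')$ is the coefficient of $y^{u-1}$ in the remainder of $w^\delta p p'$ modulo $G$, so it lies in $R$. Let $\beta_k$ be the induced form on $\bigwedge^k_R V$,
    \[ \beta_k(p_1 \wedge \cdots \wedge p_k,\ p_1' \wedge \cdots \wedge p_k') \coloneqq \det\bigl(\beta(p_a, p_b')\bigr)_{a,b}. \]
\end{notation}

\subsection{An exterior power model}

Consider the $R$-linear map
  \[ \iota \colon \textstyle\bigwedge^k_R V \to S^{\pi'}, \qquad p_1 \wedge \cdots \wedge p_k \mapsto \dfrac{\det\bigl(p_a(x_i)\bigr)_{a \in [k],\, i \in U_1}}{\Delta(U_1)}. \]
Up to sign, it sends the wedges of distinct elements of $\{1, y, \ldots, y^{u-1}\}$ to the Schur polynomials in the variables of $U_1$ whose shapes fit in a $k \times (u-k)$ rectangle. These are a standard $R$-basis of $S^{\pi'}$, so $\iota$ is an isomorphism; compare \cite{LT}. It lowers degrees by $\binom k2$. Under $\iota$, the derivation induced by multiplication by $w$ corresponds to multiplication by
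  \[ \ell' \coloneqq \sum_{i \in U_1} (x_i - z). \]

\begin{lemma}\label{lem:form}
  There is a constant $C \neq 0$ such that, for all $\omega, \omega' \in \bigwedge^k_R V$,
    \[ \int f \Delta_\pi\, \beta_k(\omega,\omega') = C \int f' \Delta_{\pi'}\, \iota(\omega)\, \iota(\omega'). \]
\end{lemma}

\begin{proof}
  For a $k$-subset $X \subset U$, we have
    \[ \prod_{i \in X} G'(x_i) = (-1)^{\binom k2} \Delta(X)^2 \Res(X, U \setminus X). \]
  The Cauchy--Binet formula therefore gives
    \[ \beta_k(\omega,\omega') = \pm \sum_\sigma \sigma \left( \frac{G_{U_1}(z)^\delta\, \iota(\omega)\, \iota(\omega')}{\Res(U_1,U_0)} \right), \]
  where $\sigma$ runs over coset representatives for $\fS_U/(\fS_{U_0} \times \fS_{U_1})$ and the sign is fixed. Multiply by $f \Delta_\pi$, which is alternating under $\fS_U$. Since $\Delta_\pi = \pm \Delta_{\pi'} \Res(U_1,U_0)$, each term becomes a polynomial, and all $\binom uk$ terms have the same integral.
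\end{proof}

\subsection{An orthogonal decomposition}

Let $W$ be the complex span of $1, w, \ldots, w^{v-1}$. In case (b), let
  \[ \rho \coloneqq \frac{G(y) - G(z)}{y - z}, \]
which is monic of degree $v = u-1$ in $y$.

\begin{lemma}\label{lem:decomp}
  The map $\iota$ induces an isomorphism of $R$-modules
  \begin{equation}\label{eq:decomp}
    A_{\pi'}(f') \cong \Bigl( \textstyle\bigwedge^k W \otimes A_\pi(f) \Bigr) \oplus \Bigl( \bigl(\textstyle\bigwedge^{k-1} W \wedge \rho\bigr) \otimes A_\pi(f G(z)) \Bigr),
  \end{equation}
  where the second summand is omitted in case (a).
\end{lemma}

\begin{proof}
  We have $\beta(w^i,w^j) = 0$ if $i+j < v-1$, and $\beta(w^i,w^j) = 1$ if $i+j = v-1$. Hence $\beta$ is unimodular on $W \otimes R$, and so are its exterior powers. In case (a), $V = W \otimes R$.

  In case (b), $V = (W \otimes R) \oplus R\rho$ and
  \begin{equation}\label{eq:wrho}
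    w \rho = -G(z) \quad \text{in } V.
  \end{equation}
  Thus $\beta(p,\rho)$ is $-G(z)$ times the coefficient of $y^{u-1}$ in $p$, for $\deg_y p < u$. In particular, $\rho$ is orthogonal to $W$ and $\beta(\rho,\rho) = -G(z)$. It follows that $\bigwedge^k_R V$ is the orthogonal direct sum of $\bigwedge^k W \otimes R$ and $(\bigwedge^{k-1} W \wedge \rho) \otimes R$. The form $\beta_k$ is unimodular on the first summand, and it is $G(z)$ times a unimodular form on the second.

  By Lemma~\ref{lem:form}, $A_{\pi'}(f')$ is the quotient of $\bigwedge^k_R V$ by the radical of the complex bilinear form $\int f \Delta_\pi\, \beta_k$. Suppose $\beta_k$ is $g$ times a unimodular form on a free summand, where $g \in R$. Pairing with a dual basis shows that an element of the summand lies in the radical exactly when each of its coordinates vanishes in $A_\pi(fg)$. This gives \eqref{eq:decomp}.
\end{proof}

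\subsection{Proof of the splitting principle}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
  Define weights by $\wt(w^i) = 2i - (v-1)$ for $0 \leq i < v$ and $\wt(\rho) = 0$. Extend them additively to wedges, and give elements of $R$ weight $0$. This defines a second grading on \eqref{eq:decomp}.

  Let $D = D_\pi(f)$ and $D' = D_{\pi'}(f') = D + k(v-k)$. Let $\omega$ be a wedge of basis vectors. If $\omega$ does not involve $\rho$, then
    \[ 2\deg \iota(\omega) + D = \wt(\omega) + k(v-1) - k(k-1) + D = \wt(\omega) + D'. \]
  If it does, then $D_\pi(fG(z)) = D - v - 1$ and
  \begin{align*}
    2\deg \iota(\omega) + D - v - 1
      &= \wt(\omega) + (k-1)(v-1) + 2v - k(k-1) + D - v - 1 \\
      &= \wt(\omega) + D'.
  \end{align*}
  In both cases, the copy of $A_\pi(f)$ or $A_\pi(fG(z))$ indexed by $\omega$ is centered at degree $(D' + \wt(\omega))/2$.

  By (L1), there is a linear form $\ell \in R$ that is Lefschetz on $A_\pi(f)$ and, in case (b), also on $A_\pi(fG(z))$. Let $N$ be the operator on \eqref{eq:decomp} induced as a derivation by
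    \[ 1 \mapsto w \mapsto \cdots \mapsto w^{v-1} \mapsto 0, \qquad \rho \mapsto 0. \]
  It raises degree by $1$ and weight by $2$. By (L2) and the preceding computation, $\ell + N$ is Lefschetz on each summand of \eqref{eq:decomp} with center $D'/2$.

  We compare $N$ with multiplication by $\ell'$, which is induced by multiplication by $w$. They differ only through the images of $w^{v-1}$ and $\rho$. The vector $w^{v-1}$ has the largest weight of any basis vector of $V$. By \eqref{eq:wrho}, $w\rho$ has weight $-(v-1) \leq \wt(\rho)$. Hence $\ell' - N$ is a sum of components that do not raise weight.

  For $\epsilon > 0$, let $\Psi_\epsilon$ multiply the part of weight $p$ by $\epsilon^{-p/2}$. This is a graded automorphism commuting with $\ell$, and
    \[ \lim_{\epsilon \to 0} \Psi_\epsilon (\ell + \epsilon \ell') \Psi_\epsilon^{-1} = \ell + N. \]
  By (L1), the linear form $\ell + \epsilon \ell' \in S^{\pi'}$ is Lefschetz on $A_{\pi'}(f')$ for all small $\epsilon > 0$.
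\end{proof}

\section{Main theorem proof}\label{sec:main}

We reach $f_J$ from the pairs in Proposition~\ref{prop:base} by at most three applications of Proposition~\ref{prop:split}(b).

\begin{mainagain}
  Suppose $J \subset [n]$ is nonempty and $J \setminus \{\min J, \max J\}$ is an interval. Then $\cA_J$ satisfies hard Lefschetz.
\end{mainagain}

\begin{proof}
  We may assume $1 \notin J$. Let $p = \min J$, $q = \max J$, and $J' = J \setminus \{q\}$. Let $a = p$ if $|J| \leq 2$, and let $a$ be the second smallest element of $J$ otherwise. Define
  \begin{align*}
    Y &= \{i \notin J : i < a\}, & Y_1 &= \{i \in Y : i > p\}, \\
    U &= \{i \notin J : i > a\}, & U_1 &= \{i \in U : i > q\}.
  \end{align*}
  Then $[n] = Y \sqcup J \sqcup U$ and $1 \in Y$. If $|J| \leq 2$, then $Y_1$ is empty. The hypothesis on $J$ ensures that every element of $J'$ is smaller than every element of $U$. Consequently
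  \begin{equation}\label{eq:factor}
    f_J = \pm F \cdot G_{U_1}(x_q)\, G_{Y_1}(x_p), \qquad F \coloneqq x_J\, \Delta(J) \Res(J',U).
  \end{equation}
  Let $\pi$ have as blocks $Y$, the singletons of $J$, and $U$ if it is nonempty.

  \textit{Step 1: $(F,\pi)$ is a Lefschetz pair.} Let $U^+ = U \cup \{q\}$, and let $\pi^+$ be obtained from $\pi$ by merging $q$ with $U$. Put
    \[ F_0 = x_{J'}\, \Delta(J') \Res(J',U^+). \]
  Both $(F_0,\pi^+)$ and $(F_0\, x_{U^+},\pi^+)$ are Lefschetz pairs by Proposition~\ref{prop:base}, with $T = J'$ and $T = J' \cup U^+$ respectively. Apply Proposition~\ref{prop:split}(b) with $z=0$, splitting $\{q\}$ off from $U^+$. This proves the claim, since $F = \pm F_0 x_q$.

  \textit{Step 2: the factor $G_{U_1}(x_q)$.} Suppose $U$ is nonempty. We have
    \[ F\, G_U(x_q) = x_J\, \Delta(J) \Res(J,U), \]
  so $(F G_U(x_q),\pi)$ is a Lefschetz pair by Proposition~\ref{prop:base} with $T = J$. Apply Step 1 and Proposition~\ref{prop:split}(b) with $z = x_q$. We find that $(F',\pi')$ is a Lefschetz pair, where $F' = F G_{U_1}(x_q)$ and $\pi'$ splits $U_1$ off from $U$. If $U$ is empty, this holds with $F' = F$ and $\pi' = \pi$.

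  \textit{Step 3: the factor $G_{Y_1}(x_p)$.} Suppose $Y_1$ is nonempty. Then $|J| \geq 3$, so $p \in J'$. The polynomial $F' G_Y(x_p)$ is therefore divisible by
    \[ x_p \prod_{i \neq p} (x_p - x_i) = x_p\, G_{[n]}'(x_p). \]
  Since $G_{[n]}(y) \equiv y^n$ modulo $I_n$, this product is congruent to $n x_p^n \equiv n G_{[n]}(x_p) = 0$. Hence $(F' G_Y(x_p),\pi')$ is a Lefschetz pair. Apply Step 2 and Proposition~\ref{prop:split}(b) with $z = x_p$, splitting $Y_1$ off from $Y$.

  By \eqref{eq:factor}, in all cases $(f_J,\pi'')$ is a Lefschetz pair for some set partition $\pi''$. Repeated use of Proposition~\ref{prop:split}(a) refines $\pi''$ to the partition into singletons, for which the algebra is $\cA_J$.
\end{proof}

\begin{example}
  For $J = \{2,4,5,7\} \subset [8]$ as in Example~\ref{ex:running}, we have $Y = \{1,3\}$, $U = \{6,8\}$, and
    \[ f_J = \pm x_J\, \Delta(J) \Res(\{2,4,5\},\{6,8\}) \cdot (x_7 - x_8)(x_2 - x_3). \]
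  The three steps split the blocks $\{6,7,8\}$, $\{6,8\}$, and $\{1,3\}$ in turn. Each of the three uses of Proposition~\ref{prop:base} has $m = 6$ and $s=2$, so it rests on the Milnor algebra of the complete homogeneous symmetric quartic in six variables.
\end{example}

\section{Further directions}\label{sec:further}

Conjecture~\ref{conj:RW} remains open in general for sets $J$ whose non-extreme elements do not form an interval. The simplest pattern is $J = \{i,i+1,j,j+1\}$ with $j > i+2$. The analogue of Section~\ref{sec:split} then twists the form $\beta$ by a product of two linear factors in $y$. The complement of the unimodular part has rank two, and the resulting pieces are not covered by Proposition~\ref{prop:base}.

The differential operator of Section~\ref{sec:jack} does have a counterpart for every $J$. For $J = \varnothing$, it belongs to the $\mathfrak{sl}_2$-action on staircase monomials studied in \cite{GG,HPSW}.

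\begin{proposition}\label{prop:twisted}
  For every $J \subset [n]$, the operator
    \[ E_J \coloneqq \sum_{i=1}^n \bigl( x_i^2 \partial_i - (\st_i - 1) x_i \bigr) \]
  descends to a Lefschetz operator on $\cA_J$.
\end{proposition}

\begin{proof}
  The derivation $\sum_i x_i^2 \partial_i$ preserves $I_n$ and sends $f_J$ to a multiple of $f_J$. It therefore preserves $(I_n : f_J)$, and so does $E_J$. By \cite{ACKMR}, the monomials $x^c$ with $0 \leq c_i < \st_i$ for all $i$ descend to a basis of $\cA_J$. The operator $E_J$ preserves their span, which is a tensor product of single Jordan blocks. Now apply (L2).
\end{proof}

Proposition~\ref{prop:twisted} does not imply Conjecture~\ref{conj:RW}, because $E_J$ is not multiplication by a linear form. It does show that the conjecture is equivalent to the following extension of Proposition~\ref{prop:conj}.

\begin{problem}
  For arbitrary $J$, find a graded linear automorphism of $\cA_J$ that conjugates $E_J$ to multiplication by a linear form.
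\end{problem}

Our proof of Theorem~\ref{thm:milnor} uses the symmetry between the variables in an essential way. Removing that symmetry is a natural test for any more general method.

\begin{problem}
  Let $\kappa_1, \ldots, \kappa_m > 0$ and $d \geq 2$. Does the Milnor algebra of the coefficient of $t^d$ in $\prod_i (1 - t x_i)^{-\kappa_i}$ satisfy hard Lefschetz?
\end{problem}

\end{document}
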